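\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Exact Range of the Degree of Polarization Entanglement from Position Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what a coincidence interference pattern says about the polarization entanglement of twin photons when nothing is assumed about their state. The pattern defines three numbers $s_0\ge s_1\ge s_2$, and the compatible concurrences fill exactly the interval from $\max(0,s_1+s_2-s_0)$ to $s_1$. A formula of the same kind solves the problem for every incomplete pair of local measurements on two qubits. When the analyzers are optimized, the patterns give the exact concurrence of every mixed state. With three or more crystals, the fringes alone identify a whole family of nonmaximally entangled states.
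\end{abstract}
\maketitle

\section{Introduction}

Most uses of the twin photons from parametric down-conversion depend on how strongly the photons are entangled. A pair of crossed crystals gives polarization entanglement of adjustable degree~\cite{kwiat}. For two qubits this degree is quantified by the concurrence $\C$, which also fixes the entanglement of formation~\cite{wootters}.

Fran\c{c}a Santos, Milman, Khoury and Souto Ribeiro~\cite{source} showed that it can be read from position interference. For the state $\alpha|HH\rangle+\beta|VV\rangle$, the coincidence fringes behind $45^\circ$ analyzers have visibility $\mu=2|\alpha\beta|$, which is the concurrence. An optimized two-particle visibility plays the same role for other pure states~\cite{jaeger}. Interferometric formulas were later found for particular mixed families, such as Werner and Gisin states~\cite{cai}, dephased two-crystal states~\cite{lahiri} and generalized Werner states~\cite{rajeev}. In each case the form of the state must be known beforehand. Joint measurements on several pairs remove this requirement, with a more demanding apparatus~\cite{copies}.

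With one pair at a time, no incomplete measurement decides whether every state is entangled~\cite{lu}. The most one can ask of a fringe pattern is therefore the set of degrees of entanglement compatible with it. The least of these has long been studied as a convex optimization problem, with closed solutions for special data such as a few correlators~\cite{horodecki,audenaert,witness}. Curty, Lewenstein and L\"utkenhaus~\cite{curty} found when it is nonzero for the data of the four-state cryptographic protocol, which are equivalent to a fringe pattern. The greatest compatible value is the maximum of a convex function, and those methods do not give it. The same problem has recently appeared in collider physics~\cite{ai}, for instance with photon polarimeters that cannot see circular polarization~\cite{delima}.

In this paper, we find both ends of the set in closed form, for arbitrary states and for every incomplete pair of local measurements. To our knowledge, neither end was known in this generality. We then obtain a fringe formula that equals the concurrence for all mixed states, and we treat sources with more than two crystals. Our main tool is the Lorentz singular value decomposition, which Verstraete, Dehaene and De Moor~\cite{vdd1,vdd2} developed for a completely known state. Related filtering arguments bound the concurrence in terms of steering ellipsoids~\cite{milne}. Here the decomposition is applied to the measured part of the state, and an interlacing inequality connects it with the whole.

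\section{Polarization states and position fringes}
\label{sec:model}

Consider a photon pair in an arbitrary polarization state $\rho$. The $H$ and $V$ components of each photon reach its detector from two different origins. In Ref.~\cite{source} the two crystals provide this coupling; for another source, a birefringent displacer in each arm provides it. Behind an analyzer at $45^\circ$, a narrow slit selects the state
\begin{equation}
|\varphi\rangle=(|H\rangle+e^{i\varphi}|V\rangle)/\sqrt2 ,
\end{equation}
where $\varphi$ is set by the position of the slit. We use this two-mode description, with the diffraction envelope divided out.

Let $\sigma_0=I$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices in the $H,V$ basis, and put $T_{ij}=\tr(\rho\,\sigma_i\otimes\sigma_j)$. The coincidence pattern, normalized to unit mean, is
\begin{align}
P(\varphi_1,\varphi_2)&=4\langle\varphi_1,\varphi_2|\rho|\varphi_1,\varphi_2\rangle\nonumber\\
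&=\sum_{i,j=0}^{2}T_{ij}\,u_i(\varphi_1)u_j(\varphi_2),
\label{pattern}
\end{align}
with $u(\varphi)=(1,\cos\varphi,\sin\varphi)$. Thus the pattern is equivalent to a $3\times3$ block of $T$. Three distinct phases at each detector are enough to obtain it.

It costs little to be more general. Let each photon be subjected to any family of measurements, and let the joint probabilities be recorded for all pairs of settings. The measurement operators of one photon span a real space that contains $I$. After a local change of basis, this space is spanned by $\sigma_0,\dots,\sigma_m$ for photon 1 and by $\sigma_0,\dots,\sigma_n$ for photon 2. The data are then equivalent to the block
\begin{equation}
R=(T_{ij})_{0\le i\le m,\ 0\le j\le n}.
\end{equation}
We label the photons so that $m\le n$. Position interference has $m=n=2$, and tomography has $m=n=3$.

Write $\eta=\diag(1,-1,\dots,-1)$, of whichever size is needed. We shall see that the eigenvalues of $\eta R\eta R^T$ are real and nonnegative. Denote their square roots by
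\begin{equation}
s_0\ge s_1\ge\dots\ge s_m ,
\end{equation}
and put $s_j=0$ for $j>m$.

\medskip\noindent\textbf{Result 1.} \emph{Let $R$ be the data of any state in an incomplete measurement, $m\le2$, and let $r=\max(0,m+n-3)$. The concurrences of the states with data $R$ fill exactly the interval}
\begin{equation}
\max(0,\,s_1+s_2-s_0)\;\le\;\C\;\le\;s_r .
\label{main}
\end{equation}
\emph{For position interference the upper end is $s_1$, and every pure state has $\C=s_1$.}
\medskip

Before the proof, we look at three patterns. The two-crystal state $\alpha|HH\rangle+\beta|VV\rangle$, with $\alpha,\beta\ge0$, gives $P=1+\mu\cos(\varphi_1+\varphi_2)$. Here $R=\diag(1,\mu,-\mu)$, so the pattern alone implies
\begin{equation}
\max(0,2\mu-1)\le\C\le\mu
\label{twocrystal}
\end{equation}
and nothing more. The value assigned in Ref.~\cite{source} is the upper end.

Now rotate both polarizations by $45^\circ$ before they are coupled to position. The state becomes $\alpha|{+}{+}\rangle+\beta|{-}{-}\rangle$, where $|\pm\rangle=(|H\rangle\pm|V\rangle)/\sqrt2$. The nonzero entries of $R$ are $R_{00}=R_{11}=1$, $R_{01}=R_{10}=\alpha^2-\beta^2$ and $R_{22}=-2\alpha\beta$. All three $s_j$ equal $2\alpha\beta$, and the interval is a single point. This pattern measures the concurrence without any assumption on the source.

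Finally, let $|\Phi^+\rangle=(|HH\rangle+|VV\rangle)/\sqrt2$. A mixture of $|\Phi^+\rangle$ and $|{+}{-}\rangle$, with weights $p$ and $1-p$, has
\begin{equation}
R=\begin{pmatrix}1&p-1&0\\1-p&2p-1&0\\0&0&-p\end{pmatrix},
\end{equation}
and $s_0=s_1=s_2=p$. The pattern proves $\C=p$ for every $p$. The familiar two-correlator bound $\C\ge|R_{11}|+|R_{22}|-1$ (compare Ref.~\cite{audenaert}) detects nothing for $p\le2/3$.

\section{Range of the degree of entanglement}
\label{sec:proof}

We work with positive operators of any trace. Since $R_{00}=\tr\rho$, the normalization is part of the data. Wootters' formula~\cite{wootters} is
\begin{equation}
\C=\max(0,\lambda_1-\lambda_2-\lambda_3-\lambda_4),
\end{equation}
where the $\lambda_i$ are the square roots, in decreasing order, of the eigenvalues of $\rho(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)$. The function $\C$ is continuous and convex. For any maximally entangled unit vector $\Phi$ it satisfies~\cite{bennett}
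\begin{equation}
2\langle\Phi|\rho|\Phi\rangle-\tr\rho\;\le\;\C(\rho)\;\le\;\tr\rho .
\label{fid}
\end{equation}

A \emph{filter} is a map $\rho\to(A\otimes B)\rho(A\otimes B)^\dagger$ with $\det A=\det B=1$. It leaves the $\lambda_i$ unchanged and acts as $T\to\Lambda_AT\Lambda_B^T$, where $\Lambda_A$ and $\Lambda_B$ range over all proper orthochronous Lorentz matrices~\cite{vdd1}.

We call a filter \emph{adapted} if neither Lorentz matrix mixes observed and unobserved indices. It then acts on the data as $R\to L_1RL_2^T$, with $L_k^T\eta L_k=\eta$. This changes $\eta R\eta R^T$ by a similarity, so the $s_j$ are preserved. It also maps the positive operators with the old data one to one onto those with the new data. We may therefore apply any adapted filter when proving Eq.~(\ref{main}).

Let $\omega(x_0,x_1,x_2,x_3)$ be the operator with $T=\diag(x_0,x_1,-x_2,x_3)$. It is diagonal in the Bell basis, with weights
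\begin{equation}
\begin{aligned}
\Phi^+&:\ (x_0+x_1+x_2+x_3)/4,\\
\Psi^+&:\ (x_0+x_1-x_2-x_3)/4,\\
\Psi^-&:\ (x_0-x_1+x_2-x_3)/4,\\
\Phi^-&:\ (x_0-x_1-x_2+x_3)/4 .
\end{aligned}
\label{weights}
\end{equation}
If these are nonnegative, they are its $\lambda_i$ up to order.

\emph{Normal form.} Suppose for now that $\rho$ is positive definite, with least eigenvalue $\epsilon_0$. We adapt the minimization used for complete states in Ref.~\cite{normal}. Let $a\in\mathbb R^{m+1}$ and $b\in\mathbb R^{n+1}$ satisfy $a^T\eta a=b^T\eta b=1$ and $a_0,b_0>0$. The operators $\sum_ia_i\sigma_i$ and $\sum_jb_j\sigma_j$ are positive, so
\begin{equation}
a^TRb\ge4\epsilon_0a_0b_0 .
\end{equation}
Hence $a^TRb$ attains its minimum. An adapted filter moves both minimizing vectors to $(1,0,\dots,0)$. Stationarity then gives $R_{i0}=R_{0j}=0$ for $i,j\ge1$.

An ordinary singular value decomposition diagonalizes the rest of $R$. For $m\le2$ all signs can be chosen freely, because a reflection of an observed axis of photon 1 becomes a rotation when axis 3 is reflected as well. We obtain
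\begin{equation}
R=\diag(s_0,s_1,-s_2),\qquad s_0>s_1\ge s_2\ge0,
\label{nf}
\end{equation}
cut or padded with zeros to size $(m+1)\times(n+1)$. The strict inequality follows from $\tr[\rho(I-\sigma_1\otimes\sigma_1)]>0$. The entries are indeed the $s_j$ defined above, which are therefore real.

For $m=n=3$ the same construction leaves one sign. It filters $\rho$ into the known form~\cite{vdd1}
\begin{equation}
\omega(t_0,t_1,t_2,t_3),\qquad t_0>t_1\ge t_2\ge|t_3|,
\label{bell}
\end{equation}
where $t_0$ is the least trace that a filter can produce. The weights (\ref{weights}) are now in decreasing order, so they are $\lambda_1,\dots,\lambda_4$. It follows that
\begin{equation}
t_1+t_2-t_0=t_3-4\lambda_4,\qquad \C=\max(0,t_3-2\lambda_4).
\label{tl}
\end{equation}

\emph{Lower end.} Define the linear function
\begin{equation}
w(\rho)=T_{11}-T_{22}-T_{00}.
\end{equation}
By Eq.~(\ref{fid}), every positive operator satisfies
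\begin{equation}
w=2\langle\Phi^+|\rho|\Phi^+\rangle-2\langle\Phi^-|\rho|\Phi^-\rangle-\tr\rho\le\C .
\label{wC}
\end{equation}
For $m=2$, the form (\ref{nf}) has $w=s_1+s_2-s_0$, which proves the lower bound. For $m\le1$ the bound is zero.

To attain it, let $c=\max(0,s_1+s_2-s_0)$ and take $\omega(s_0,s_1,s_2,c)$. If $c=0$, its weights lie in $[0,s_0/2]$ and its concurrence vanishes. If $c>0$, its weights are $(s_1+s_2)/2$, $(s_0-s_2)/2$, $(s_0-s_1)/2$ and $0$, and its concurrence is $c$.

\emph{Upper end.} For $r=0$, Eq.~(\ref{fid}) applied in the form (\ref{nf}) gives $\C\le s_0$. For $r\ge1$ we prove the interlacing inequality
\begin{equation}
|t_3|\le s_r ,
\label{interlace}
\end{equation}
which implies $\C\le s_r$ by Eq.~(\ref{tl}).

Suppose that it fails. Choose $\tau$ with $s_r<\tau<\min(|t_3|,s_0)$, and consider on $\mathbb R^4$ the quadratic form
\begin{equation}
g(a)=a^T(T\eta T^T-\tau^2\eta)\,a .
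\end{equation}
A filter only replaces $a$ by $\Lambda_A^Ta$, so it preserves the signature of $g$. In the form (\ref{bell}),
\begin{equation}
g(a)=(t_0^2-\tau^2)a_0^2-\sum_{j=1}^3(t_j^2-\tau^2)a_j^2 .
\end{equation}
Thus $g$ is negative definite on a subspace of dimension three.

Now use the form (\ref{nf}). Take the vectors whose components vanish except for $a_0$ and $a_r,\dots,a_m$, and impose the $3-n$ conditions $(T^Ta)_j=0$ for $j>n$. This leaves a subspace of dimension at least $(m-r+2)-(3-n)=2$. On it the unobserved entries of $T$ drop out, and
\begin{equation}
g(a)=(s_0^2-\tau^2)a_0^2+\sum_{j=r}^m(\tau^2-s_j^2)a_j^2
\end{equation}
is positive definite. A form on $\mathbb R^4$ cannot have three negative and two positive directions. This proves Eq.~(\ref{interlace}).

The following positive operators have the data (\ref{nf}) and concurrence $s_r$.

(i) For $(m,n)=(2,3)$, take $\omega(s_0,s_1,s_2,s_0-s_1+s_2)$. Its weights are $(s_0+s_2)/2$, $(s_1-s_2)/2$, $0$ and $(s_0-s_1)/2$, so $\C=s_2$.

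(ii) For $(m,n)=(1,3)$, take $\omega(s_0,s_1,s_1,s_0)$. It has weights $(s_0\pm s_1)/2$ on $\Phi^\pm$, so $\C=s_1$.

(iii) For $(m,n)=(2,2)$, take the operator in (ii) and rotate photon 1 about axis 1 by an angle $\gamma$ with $s_1\cos\gamma=s_2$. The only change in $R$ is that $R_{22}$ becomes $-s_2$.

(iv) In the other cases $r=0$. Take $s_0|\Phi^+\rangle\langle\Phi^+|$. If $m=1$, so that $n\le2$, rotate photon 1 about axis 2 by an angle $\gamma$ with $s_0\cos\gamma=s_1$.

\emph{Arbitrary states.} For any $\rho$, apply the above to $\rho+\epsilon I$ and let $\epsilon\to0$. Eigenvalues and $\C$ are continuous, so the $s_j$ remain real and both inequalities survive. The operators attaining either end have bounded trace. A subsequence therefore converges to a state with data $R$ that attains the same end. The states with data $R$ form a convex set, so $\C$ also takes every intermediate value.

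\emph{Pure states.} An entangled pure state is a filtered version of $\C|\Phi^+\rangle\langle\Phi^+|$. Hence $T\eta T^T=\C^2\eta$, and this extends to product states by continuity. For $m=n=2$, put $v=(T_{03},T_{13},T_{23})^T$. Then
\begin{equation}
\eta R\eta R^T=\C^2I+\eta vv^T .
\end{equation}
The last term has rank at most one, so at least two of the three eigenvalues equal $\C^2$. The middle eigenvalue is one of them, and $s_1=\C$. This completes the proof of Result 1.

\section{Exact measurement for mixed states}

One pattern fixes $\C$ precisely when $s_1=0$ or $s_0=s_2$. In the other cases, more can be learned by changing the analyzers.

In each arm, let wave plates apply $U\in SU(2)$ before the coupling to position, and set the analyzer at an angle $\vartheta\in(0,\pi/2)$ from $H$. The slit now selects
\begin{equation}
U^\dagger(\cos\vartheta|H\rangle+e^{i\varphi}\sin\vartheta|V\rangle)
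=\sqrt{\sin2\vartheta}\,(DU)^\dagger|\varphi\rangle ,
\end{equation}
where $D=\diag(\sqrt{\cot\vartheta},\sqrt{\tan\vartheta})$. We divide the coincidence rate by its mean at $45^\circ$ and by $\sin2\vartheta_1\sin2\vartheta_2$. The outcome is the pattern (\ref{pattern}) of $\rho$ after the filter $D_1U_1\otimes D_2U_2$, and it has its own numbers $s_j$. Taking extrema over all settings, define
\begin{equation}
\mu_-=\sup\,(s_1+s_2-s_0),\qquad \mu_+=\inf s_1 .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Every two-qubit state satisfies}
\begin{equation}
\C=\max\Bigl(0,\frac{\mu_-+\mu_+}{2}\Bigr).
\label{exact}
\end{equation}
\emph{For states of full rank both extrema are attained. For entangled states of lower rank, $\mu_-=\mu_+=\C$.}
\medskip

We first check that these settings give the same $s_j$ as arbitrary filters. If $\det A=1$, then $A^\dagger\sigma_3A$ is Hermitian with determinant $-1$. It therefore equals $U^\dagger D\sigma_3DU$ for some $U$ and $\vartheta$. The matrix $G=A(DU)^{-1}$ satisfies $G^\dagger\sigma_3G=\sigma_3$, so it is adapted and does not change the $s_j$.

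We now show that
\begin{equation}
\mu_+=|t_3|,\qquad \mu_-=t_1+t_2-t_0 .
\label{mus}
\end{equation}
Let $\rho$ be positive definite and, without loss of generality, of the form (\ref{bell}). Equation (\ref{interlace}) gives $\mu_+\ge|t_3|$. Equality is reached when photon 1 is observed along axes 3 and 1, and photon 2 along axes 3 and 2, since then $(s_0,s_1,s_2)=(t_0,|t_3|,0)$.

Observing both photons along axes 1 and 2 gives $\mu_-\ge t_1+t_2-t_0$. For the converse, Eq.~(\ref{nf}) shows that it is enough to prove $w\le t_1+t_2-t_0$ after every filter. This variational property is stated in Theorem 2 of Ref.~\cite{vdd2}, and we include a short proof.

Let $J=\diag(1,1,1,-1)$. Replacing $T$ by $TJ$ and $\Lambda_B$ by $J\Lambda_BJ$ does not change the filtered value of $w$. If $t_3<0$, it also increases the least weight in Eq.~(\ref{weights}). So we may assume $t_3\ge0$. Write $\rho=\rho_0+\lambda_4I$, where $\rho_0$ is positive and has concurrence $t_3$. After any filter, $\rho_0$ contributes at most $t_3$ to $w$, by Eq.~(\ref{wC}). The filtered identity has $T=4ab^T$, with $a$ and $b$ future-pointing unit vectors. Its value of $w$ is
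\begin{equation}
-4(a_0b_0-a_1b_1+a_2b_2)\le-4 ,
\end{equation}
by the Cauchy--Schwarz inequality for $(1,a_1,a_2)$ and $(1,b_1,-b_2)$, whose lengths are at most $a_0$ and $b_0$. Thus $w\le t_3-4\lambda_4=t_1+t_2-t_0$.

For singular $\rho$, define the $t_j$ from the $\lambda_i$ by Eq.~(\ref{weights}). For each fixed filter, the two inequalities just proved extend to $\rho$ by continuity, as does the bound $t_0$ on the trace. Let $F_\epsilon$ be a filter that takes $\rho+\epsilon I$ to its form (\ref{bell}). The positive operator $F_\epsilon(\epsilon I)$ has trace at most $t_0(\rho+\epsilon I)-t_0(\rho)$, which tends to zero. Hence $F_\epsilon(\rho)\to\omega(t_0,t_1,t_2,t_3)$, and both values in Eq.~(\ref{mus}) are approached.

Equations (\ref{tl}) and (\ref{mus}) now give $(\mu_-+\mu_+)/2=t_3-2\lambda_4$ when $t_3\ge0$. When $t_3<0$ they give $-2\lambda_4\le0$, and then $\C=0$. This proves Eq.~(\ref{exact}). A singular entangled state has $\lambda_4=0$ and $t_3=\C$, which proves the last statement.

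\section{Interference from more than two crystals}

A source with $d$ crystals emits states of the form~\cite{krenn}
\begin{equation}
|\psi\rangle=\sum_{j=1}^dc_j|jj\rangle,\qquad c_1\ge\dots\ge c_d>0,
\label{psid}
\end{equation}
where $j$ labels the origin of a photon. Their entanglement is usually certified by combining interference with a measurement of the origins~\cite{bavaresco}. We ask what the fringes prove alone.

Let $|\theta\rangle=\sum_je^{i\theta_j}|j\rangle$. An arbitrary state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ gives the pattern $P(\theta,\phi)=\langle\theta,\phi|\rho|\theta,\phi\rangle$, which has unit mean. Displacing the detectors produces phases $\theta_j=\kappa_jx_1$ and $\phi_j=\kappa_jx_2$. This resolves every Fourier component of $P$ if the differences $\kappa_j-\kappa_k$, $j\ne k$, are all distinct.

Let $Q(\chi)$ be the average of $P$ at fixed $\theta+\phi=\chi$, with maximum $Q_M$ and minimum $Q_m$. We quantify entanglement by the trace norm $\|\rho^\Gamma\|_1$ of the partial transpose. Its logarithm is the logarithmic negativity, and the norm itself is a lower bound on the Schmidt number~\cite{negativity}.

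\medskip\noindent\textbf{Result 3.} \emph{Every state satisfies}
\begin{equation}
\|\rho^\Gamma\|_1\ge\max(1,\,Q_M-Q_m).
\label{neg}
\end{equation}
\emph{For the pattern of any state (\ref{psid}), some compatible state attains this bound. The state (\ref{psid}) is the only state, pure or mixed, with its pattern if and only if $c_1\le c_2+\dots+c_d$.}
\medskip

The last condition is the balance condition known from the problem of separating a diagonal matrix from one of low rank~\cite{balance}, and our uniqueness argument follows that idea.

Put $K_{jk}=\langle jj|\rho|kk\rangle$, $q=1-\tr K\ge0$ and $z_j=e^{i\chi_j}$. The average keeps only $K$ and the diagonal of $\rho$, so
\begin{equation}
Q(\chi)=q+z^\dagger Kz .
\label{Q}
\end{equation}
Since $K$ is positive, $q\le Q_m$. Also $z^\dagger Kz=\tr(\rho^\Gamma W)$ for the unitary $W=\sum_{jk}\bar z_jz_k|kj\rangle\langle jk|$. Therefore $Q_M-q\le\|\rho^\Gamma\|_1$. Together with $\tr\rho^\Gamma=1$, this proves Eq.~(\ref{neg}).

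Now let $\rho$ have the pattern of $\psi$, so that $Q=|\sum_jc_jz_j|^2$. Comparing Fourier components gives $K=cc^T+\Delta$, with $\Delta$ diagonal. Write $h=c_2+\dots+c_d$ and $\delta=c_1-h$.

If $\delta\le0$, the lengths $c_j$ close a polygon, so $\sum_jc_jz_j=0$ for some phases. At this dark fringe Eq.~(\ref{Q}) forces $q=0$ and $Kz=0$. Then $\Delta z=0$, and so $\Delta=0$. Since $q=0$, the state is supported on the span of the $|jj\rangle$, and $\rho=|\psi\rangle\langle\psi|$. Its norm is $\|\rho^\Gamma\|_1=(\sum_jc_j)^2=Q_M-Q_m$.

If $\delta>0$, then $Q_m=\delta^2$. Choose $\Delta=\delta\diag(-c_1,c_2,\dots,c_d)$, so that $\tr K=1-\delta^2$. For any vector $x$, put $y=\sum_{j>1}c_jx_j$. The inequality $\sum_{j>1}c_j|x_j|^2\ge|y|^2/h$ gives
\begin{equation}
x^\dagger Kx\ge\frac{c_1}{h}\,|hx_1+y|^2\ge0 .
\end{equation}
With $S=\sum_{j\ne k}c_jc_k=Q_M-1$, the operator
\begin{equation}
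\rho=\sum_{j,k}K_{jk}|jj\rangle\langle kk|+\frac{\delta^2}{S}\sum_{j\ne k}c_jc_k|jk\rangle\langle jk|
\end{equation}
is therefore a state. It differs from $|\psi\rangle\langle\psi|$, but only on the diagonal, so it has the same pattern $P$. Its partial transpose has eigenvalues $K_{jj}$ and $c_jc_k(\delta^2/S\pm1)$ for $j<k$. Hence $\|\rho^\Gamma\|_1=1-\delta^2+\max(S,\delta^2)$, which is the right side of Eq.~(\ref{neg}). This proves Result 3.

\section{Discussion}

The fringes of Ref.~\cite{source} are one-dimensional scans and do not give all of $R$. Suppose that the full pattern was $1+\mu\cos(\varphi_1+\varphi_2)$, and take the reported visibilities at face value. By Eq.~(\ref{twocrystal}), $\mu=0.82$ then means $0.64\le\C\le0.82$, while $\mu=0.14$ is compatible with a separable state.

Result 3 shows that this ambiguity depends on the number of crystals. For $d=2$, only the maximally entangled member of the family (\ref{psid}) is identified by its fringes. For $d\ge3$, an open set of amplitudes $c_j$ is identified.

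For two crystals, the missing information is the fraction of cross-polarized pairs. Suppose that $T_{33}$ is recorded in addition to an arbitrary pattern. Put $t=-T_{33}$ if $\det R>0$, and $t=T_{33}$ otherwise. The exact range becomes
\begin{equation}
\max\Bigl(0,\frac{s_1+|s_2+t|-s_0}{2}\Bigr)\le\C\le s_1 .
\label{withzz}
\end{equation}
Indeed, an adapted filter multiplies $T_{33}$ and $\det R$ by the same sign. So $T_{33}=t$ in the form (\ref{nf}), the sign being immaterial when $s_2=0$. Averaging over the four unitaries $\sigma_i\otimes\sigma_i$ gives $\omega(s_0,s_1,s_2,t)$, which has the same data and, by convexity, no larger concurrence. Its concurrence is the lower end, and its positivity means $|t\pm s_2|\le s_0\pm s_1$.

For the upper end, repeat construction (iii), but rotate the components $\Phi^\pm$ by different angles, with $\cos\gamma_\pm=(t\pm s_2)/(s_0\pm s_1)$. This gives $T_{22}=-s_2$ and $T_{33}=t$, and Eq.~(\ref{fid}) gives $\C\ge s_1$. Singular states follow by the same limit as before. For the two-crystal pattern with no cross-polarized pairs, $t=1$ and Eq.~(\ref{withzz}) returns $\C=\mu$. This recovers the relation of Ref.~\cite{source} and its extension to the dephased states considered in Ref.~\cite{lahiri}.

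Result 1 is not restricted to fringes. The case $m=n=2$ covers linear polarimeters~\cite{delima} and any experiment with two calibrated noncommuting observables per qubit, where it adds the amount of entanglement to the criterion of Ref.~\cite{curty}. The case $(m,n)=(2,3)$ covers two observables on one qubit and tomography on the other.

Our results assume calibrated analyzers, a fixed number of modes per photon and exact probabilities. With finite counts, one may choose an adapted filter from a preliminary run. Equation (\ref{wC}) is then a lower bound linear in the measured probabilities, to which ordinary error analysis applies. Result 2 uses two patterns for a state of full rank, but their settings depend on the state. Finding them requires a search, so we claim no saving over tomography there, in agreement with Ref.~\cite{lu}.

\section{Conclusion}

We have found the exact set of concurrences allowed by a position interference pattern, and by any other incomplete pair of local measurements on two qubits. The visibility formula for the two-crystal source is the upper end of this set for one family of patterns. With optimized analyzers, the fringes give the concurrence of every mixed state. For many-crystal sources they give a tight bound on the negativity, and they identify the state exactly when no amplitude exceeds the sum of the others.

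\begin{thebibliography}{99}

\bibitem{kwiat} P. G. Kwiat, E. Waks, A. G. White, I. Appelbaum, and P. H. Eberhard, Phys. Rev. A \textbf{60}, R773 (1999); A. G. White, D. F. V. James, P. H. Eberhard, and P. G. Kwiat, Phys. Rev. Lett. \textbf{83}, 3103 (1999).

\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).

\bibitem{source} M. Fran\c{c}a Santos, P. Milman, A. Z. Khoury, and P. H. Souto Ribeiro, arXiv:quant-ph/0102023 (2001).

\bibitem{jaeger} G. Jaeger, A. Shimony, and L. Vaidman, Phys. Rev. A \textbf{51}, 54 (1995); A. F. Abouraddy, B. E. A. Saleh, A. V. Sergienko, and M. C. Teich, Phys. Rev. A \textbf{64}, 050101(R) (2001).

\bibitem{cai} J.-M. Cai, Z.-W. Zhou, and G.-C. Guo, arXiv:quant-ph/0507029 (2005).

\bibitem{lahiri} M. Lahiri, R. Lapkiewicz, A. Hochrainer, G. B. Lemos, and A. Zeilinger, arXiv:2009.02829 (2020); G. B. Lemos \emph{et al.}, arXiv:2009.02851 (2020).

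\bibitem{rajeev} S. Rajeev and M. Lahiri, arXiv:2306.04103 (2023).

\bibitem{copies} F. Mintert and A. Buchleitner, Phys. Rev. Lett. \textbf{98}, 140505 (2007); C.-J. Zhang, Y.-X. Gong, Y.-S. Zhang, and G.-C. Guo, arXiv:0806.2598 (2008); K. Bartkiewicz, G. Chimczak, and K. Lemr, arXiv:1612.00782 (2016).

\bibitem{lu} D. Lu \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 230501 (2016); C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz, and A. Toigo, Phys. Rev. Lett. \textbf{116}, 230403 (2016).

\bibitem{horodecki} R. Horodecki, M. Horodecki, and P. Horodecki, Phys. Rev. A \textbf{59}, 1799 (1999).

\bibitem{audenaert} K. M. R. Audenaert and M. B. Plenio, New J. Phys. \textbf{8}, 266 (2006).

\bibitem{witness} O. G\"uhne, M. Reimpell, and R. F. Werner, Phys. Rev. Lett. \textbf{98}, 110502 (2007); J. Eisert, F. G. S. L. Brand\~ao, and K. M. R. Audenaert, New J. Phys. \textbf{9}, 46 (2007); F. M. Spedalieri, arXiv:1208.0860 (2012).

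\bibitem{curty} M. Curty, M. Lewenstein, and N. L\"utkenhaus, Phys. Rev. Lett. \textbf{92}, 217903 (2004).

\bibitem{ai} T. Ai, Q. Bi, Y. He, Z. Li, J. Liu, and X.-P. Wang, arXiv:2607.28346 (2026).

\bibitem{delima} C. H. de Lima, N. McGinnis, and D. McKeen, arXiv:2607.08816 (2026).

\bibitem{vdd1} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{64}, 010101(R) (2001).

\bibitem{vdd2} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{65}, 032308 (2002); arXiv:quant-ph/0108043.

\bibitem{milne} A. Milne, S. Jevtic, D. Jennings, H. Wiseman, and T. Rudolph, arXiv:1403.0418 (2014).

\bibitem{bennett} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996); F. Verstraete and H. Verschelde, Phys. Rev. A \textbf{66}, 022307 (2002).

\bibitem{normal} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{68}, 012103 (2003); J. M. Leinaas, J. Myrheim, and E. Ovrum, Phys. Rev. A \textbf{74}, 012313 (2006).

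\bibitem{krenn} M. Krenn, A. Hochrainer, M. Lahiri, and A. Zeilinger, Phys. Rev. Lett. \textbf{118}, 080401 (2017).

\bibitem{bavaresco} J. Bavaresco \emph{et al.}, Nat. Phys. \textbf{14}, 1032 (2018).

\bibitem{negativity} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002); C. Eltschka and J. Siewert, Phys. Rev. Lett. \textbf{111}, 100503 (2013).

\bibitem{balance} C. Delorme and S. Poljak, Eur. J. Combin. \textbf{14}, 313 (1993); J. Saunderson, V. Chandrasekaran, P. A. Parrilo, and A. S. Willsky, SIAM J. Matrix Anal. Appl. \textbf{33}, 1395 (2012).

\end{thebibliography}
\end{document}
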